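# Microscopic Constitutive Relation of Jammed Frictionless Grains under Oscillatory Shear

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a nonlinear constitutive equation for jammed frictionless grains from the spring-dashpot contact force. When inertia and the rotation of contact normals are neglected, the stress obeys a nonlinear Kelvin-Voigt equation exactly, however many contacts open and close. We solve for its elastic part in a mean-field contact network and obtain a closed formula near the jamming point. This one formula covers the Kelvin-Voigt response, shear softening, shear hardening and shear jamming, together with their dependence on the volume fraction. It has no fitting parameter. The softening exponent is $\beta=2(\alpha+\theta)/[(1+\theta)(3-\alpha)]\approx0.454$, where $\theta$ and $\alpha$ are the exponents of the distributions of weak forces and small gaps. Plastic flow beyond yielding lies outside the derivation.

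## Introduction

Grains, emulsions and foams acquire rigidity at the jamming fraction $\phi_J$ [1,2]. The solid formed there is so fragile that a minute strain rearranges its contacts, and a useful constitutive relation has to be nonlinear.

Otsuki and Hayakawa simulated frictionless grains under oscillatory shear, and found a Kelvin-Voigt solid at small amplitude $\gamma_0$ and a yield stress fluid at large amplitude [3]. They fitted the latter, at one volume fraction, with a three-parameter equation. They left open its dependence on $\phi$ and its failure to reduce to the Kelvin-Voigt model. Later simulations uncovered a wide nonlinear region between the two limits. Above a strain proportional to $\phi-\phi_J$, the modulus softens roughly as $(\phi-\phi_J)\gamma_0^{-1/2}$ [4–6], and well-annealed packings then harden before they yield [6,7]. The softening persists at finite frequency [8].

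The theory of this region is less developed. Microscopic calculations of the moduli mostly keep the contacts fixed [9,10]. Continuum models connect viscoelasticity to flow, but take the moduli as input [11]. The softening has been interpreted with a phenomenological avalanche model [4] and a scaling argument [6], and has been expressed through measured trajectories [12]. The replica theory of sheared glasses [13] has not produced these power laws (see the discussion in Ref. [7]). The closest microscopic result is the scaling argument of DeGiuli et al. [14], which relates the number of opened contacts to the stress ratio, but not to the strain. To our knowledge, neither the softening exponent nor its crossover function has been derived from the contact force.

Here we derive both in a mean-field model in which contacts open and close freely. The second section defines the model. The third section obtains the constitutive equation and compares it with published simulations. The final section discusses its range of validity.

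## Model and Setup

We start from an isostatic packing at $\phi_J$ in $d$ dimensions, with rattlers removed. It has $n$ degrees of freedom, $n+1$ contacts, and $\lfloor\rho n\rfloor$ neighboring pairs separated by gaps, where $\rho>0$. These $M$ pairs are labeled by $b$. The diameter and the spring constant $k$ are set to unity, and we write $x_\pm=\max(\pm x,0)$.

We neglect inertia and adopt the approximation of small displacements [15], in which the normals $\hat{\mathbf n}_b$ are fixed. The overlaps are then

$$\delta=y-Cu,\qquad y_b=\epsilon+a_b\gamma-h_b. \tag{1}$$

Here $u\in\mathbb R^n$ is the nonaffine displacement, $C$ is the $M\times n$ compatibility matrix, $\gamma$ is the shear strain, $\epsilon=(\phi-\phi_J)/(d\phi_J)$, and $a_b=-\hat n_{b,x}\hat n_{b,y}$. The initial gap $h_b$ is zero for a contact. The force is that of Ref. [3],

$$F_b=(\delta_b+\tau\dot\delta_b)\,\Theta(\delta_b), \tag{2}$$

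where $\Theta$ is the step function and $\tau=\eta/k$ is set by the viscous constant $\eta$. The force balance is $C^{T}F=0$. We measure

$$S=\frac1n\sum_b a_bF_b,\qquad P=\frac1n\sum_bF_b. \tag{3}$$

In a volume $V$, the physical shear stress and pressure are $nS/V$ and $nP/(dV)$.

For the explicit solution we use the following mean-field ensemble. The initial packing has one state of self-stress $w$, with $w_b>0$ on contacts and $w_b=0$ on gaps. All the $a_b$, the $w_b$ of the contacts and the $h_b>0$ of the gaps are independent, and each family is identically distributed. The $a_b$ are bounded, with zero mean and variance $a_2$, which equals $1/[d(d+2)]$ for isotropic normals. The $h_b$ are bounded. The $w_b$ have mean one and a finite second moment $w_2>1$.

Let $N_c(s)$ and $N_g(s)$ be the limiting numbers, per degree of freedom, of contacts with $w<s$ and of gaps with $h<s$. We assume

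$$N_c(s)\simeq As^{1+\theta},\qquad N_g(s)\simeq Bs^{1-\alpha}\qquad(s\to0), \tag{4}$$

with $0\le\theta<1$ and $0<\alpha<1$. Such power laws characterize jammed packings [16], and the infinite-dimensional theory gives $\theta=0.42311$ and $\alpha=0.41269$ [17].

In the spirit of the perceptron model of jamming [18], we take $C$ to be Gaussian, but we condition it on $C^Tw=0$:

$$C=n^{-1/2}\,\Pi W. \tag{5}$$

Here $W$ has independent standard normal entries, and $\Pi$ is the projector orthogonal to $w$. No further approximation is made below.

## Results

We first determine the dependence on time, which does not require the ensemble. For an absolutely continuous motion, Eq. (2) reads $F=(1+\tau\,d/dt)\,\delta_+$ at almost every time. The force balance then gives $C^T\delta_+(t)=e^{-t/\tau}C^T\delta_+(0)$. Hence $C^T\delta_+=0$ in any periodic state, and in any motion that starts from equilibrium.

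The elastic force $f=\delta_+$ therefore belongs to the cone $\mathcal C=\{f\ge0,\ C^Tf=0\}$. Every $f'\in\mathcal C$ satisfies $(y-f)\cdot f'=-\delta_-\cdot f'\le0$, with equality for $f'=f$. This identifies $f$ as the orthogonal projection of $y$ on $\mathcal C$, so that it depends only on the present values of $\epsilon$ and $\gamma$. We obtain

$$S=\Big(1+\tau\frac d{dt}\Big)\Sigma_n(\epsilon,\gamma),\qquad P=\Big(1+\tau\frac d{dt}\Big)p_n(\epsilon,\gamma), \tag{6}$$

where $\Sigma_n=\partial_\gamma e_n$ and $p_n=\partial_\epsilon e_n$ derive from the convex energy

$$e_n=\frac{|f|^2}{2n}=\max_{f'\in\mathcal C}J_n(f'),\qquad J_n(f')=\frac1n\Big(f'\cdot y-\frac12|f'|^2\Big). \tag{7}$$

Such a motion exists for any Lipschitz driving. Indeed, the minimizers of the elastic energy form the polyhedron $\{u:\ y-Cu\le f\}$, which moves in a Lipschitz manner by Hoffman's bound [19] and thus contains a Lipschitz path.

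The uniqueness of the static forces is due to Roux [15]. Equation (6) extends it to finite rates. It shows that the Kelvin-Voigt form does not rely on an unchanged contact network, which was the explanation suggested in Ref. [3].

We now state the main result. As $n\to\infty$, the quantities $e_n$, $\Sigma_n$ and $p_n$ converge in probability to deterministic functions $e$, $\Sigma$ and $p$. When $(\epsilon,\gamma)\to(0,0)$ along any path in the jammed region $e>0$, these satisfy

$$\boxed{\ \Sigma\simeq K a_2\,p\,\gamma\;r^{-\beta},\qquad r^2=a_2\gamma^2+w_2(w_2-1)p^2,\ } \tag{8}$$

$$\epsilon=w_2\,p\,[1+o(1)]-\frac{K}{2-\beta}(a_2\gamma^2)^{1-\beta/2}[1+o(1)], \tag{9}$$

where $\simeq$ denotes equality up to a factor $1+o(1)$. The exponent, which lies between 0 and 1, is

$$\beta=\frac{2(\alpha+\theta)}{(1+\theta)(3-\alpha)}, \tag{10}$$

and the amplitude is

$$K=\Big(\frac{B'}{A'}\Big)^{1/(1+\theta)}(2DB')^{\beta/2},\qquad D=1-\frac1{3-\alpha}-\frac1{3+\theta}>0. \tag{11}$$

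Here $A'=AM_{1+\theta}$ and $B'=BM_{1-\alpha}$, and $M_\nu=2^{\nu/2-1}\Gamma(\frac{\nu+1}2)/\sqrt\pi$ is the mean of $g_+^\nu$ for a standard normal variable $g$. Equations (6), (8) and (9) form the constitutive relation. We derive it in four steps.

**The first step is the reduction to a single pair.** Let $\langle\cdot\rangle=\langle\cdot\rangle_c+\langle\cdot\rangle_g$ denote the integral over $(w,h,a)$ and an independent standard normal variable $g$, with total weight 1 for contacts and $\rho$ for gaps. For functions of these variables, we write $\|f\|^2=\langle f^2\rangle$ and $\Pi f=f-w\langle wf\rangle/w_2$. We claim that $e_n$ converges to

$$e=\max\Big\{\langle fy\rangle-\tfrac12\|f\|^2:\ f\ge0,\ \langle gf\rangle\ge\|\Pi f\|\Big\}. \tag{12}$$

The maximizer $f$ is again the projection of $y$ on a closed convex cone. Thus $e=\|f\|^2/2$ and $\|f\|\le\|y_+\|$. Moreover, $e$ is differentiable, with $\Sigma=\partial_\gamma e=\langle af\rangle$ and $p=\partial_\epsilon e=\langle f\rangle$.

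The last constraint in Eq. (12) can be satisfied strictly. Fix $h_0>0$ and put $N_0=N_g(h_0)$. Take $\hat f=(Lw+g)_+$ on contacts, $\hat f=g_+$ on gaps with $h<h_0$, and $\hat f=0$ elsewhere. Then $\|\Pi\hat f\|\le\|\hat f-Lw\|\le(1+N_0/2)^{1/2}\le1+N_0/4$, while $\langle g\hat f\rangle\to1+N_0/2$ as $L\to\infty$. For a large fixed $L$,

$$\langle g\hat f\rangle-\|\Pi\hat f\|\ge N_0/5. \tag{13}$$

By Slater's condition, the constraint has a Lagrange multiplier $q\ge0$, and the optimality condition is

$$f=(y+qg+v)_+,\qquad\langle wv\rangle=0,\qquad\|v\|\le q. \tag{14}$$

Here $-v$ is a subgradient of $q\|\Pi f\|$, so that $v=-q\,\Pi f/\|\Pi f\|$ whenever $\Pi f\ne0$.

We use the following case of the convex Gaussian min-max theorem [20]. Let $U\subset\mathbb R^M$ be compact and convex, and let $g\in\mathbb R^M$ and $g'\in\mathbb R^n$ be independent standard normal vectors. Define $\Phi=\min_{\xi\in U}|W^T\xi|$ and $\Psi=\min_{\xi\in U}(|g'||\xi|-g\cdot\xi)_+$. Then, for every $\kappa$,

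$$\Pr(\Phi<\kappa)\le2\Pr(\Psi\le\kappa),\qquad\Pr(\Phi>\kappa)\le2\Pr(\Psi\ge\kappa). \tag{15}$$

We condition on $(w,h,a)$ and choose $U=\Pi\{f'\ge0:J_n(f')\ge E\}$. The event $\Phi=0$ is then $e_n\ge E$. The event $\Psi=0$ is $\tilde e_n\ge E$, where $\tilde e_n$ is the maximum of $J_n$ over

$$\tilde{\mathcal C}=\{f'\ge0:\ g\cdot\Pi f'\ge|g'||\Pi f'|\}.$$

Letting $\kappa\downarrow0$ gives

$$\Pr(e_n\ge E)\le2\Pr(\tilde e_n\ge E),\qquad\Pr(e_n<E)\le2\Pr(\tilde e_n<E), \tag{16}$$

which also holds trivially when $U$ is empty. It therefore suffices to show that $\tilde e_n\to e$.

For the lower bound, evaluate $(1-s)f+s\hat f$ on the $M$ sampled pairs, with $0<s<1$. By Eq. (13) and the law of large numbers, this vector lies in $\tilde{\mathcal C}$ with probability tending to one. Its value of $J_n$ tends to $e$ as $n\to\infty$ and then $s\to0$.

For the upper bound, evaluate $v$ on the sample and set $\xi=q\Pi g+(1-s)\Pi v$. With probability tending to one, $(1-s)|\Pi v|\le q|g'|$, and then $\xi\cdot f'\ge0$ for all $f'\in\tilde{\mathcal C}$. Adding $\xi\cdot f'/n$ to $J_n$ and maximizing over all $f'\ge0$ gives $\tilde e_n\le|(y+\xi)_+|^2/2n$. By Eq. (14), this tends to $\|f\|^2/2=e$ in the same limits.

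This proves Eq. (12). Since $e_n$ and $e$ are convex and differentiable, their gradients also converge, uniformly on bounded sets [21].

**The second step is to solve Eq. (14) for $e>0$.** Suppose that $\Pi f=0$, so that $f=cw$ with $c>0$. Then $v=cw-y-qg$ on contacts, and $\|v\|^2\ge q^2+\langle(cw-y)^2\rangle_c>q^2$, contrary to Eq. (14). Hence $\langle gf\rangle\ge\|\Pi f\|>0$. Thus $f$ depends on $g$, which requires $q>0$, and the constraint is an equality.

Define $\zeta=\|\Pi f\|/q>0$, $c=\langle wf\rangle/w_2$ and $\lambda=c/\zeta$. Then $v=\lambda w-f/\zeta$, and Eq. (14) becomes

$$f=\frac{\zeta}{1+\zeta}\,x_+,\qquad x=X+\lambda w-h,\qquad X=\epsilon+a\gamma+qg. \tag{17}$$

We insert this into $\langle gf\rangle=\zeta q$, $\langle wf\rangle=w_2c$ and $\|f\|^2=\zeta^2q^2+w_2c^2$. In the first equation we integrate by parts in $g$, and in the other two we use $x_+=x+x_-$ on contacts. The results are

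$$\zeta=z_+-z_-, \tag{18}$$

$$w_2c=\epsilon+\Delta, \tag{19}$$

$$a_2\gamma^2+\epsilon^2-w_2c^2=\zeta(2+\zeta)q^2+2\lambda\Delta+\langle x_-^2\rangle_c-\langle x_+^2\rangle_g. \tag{20}$$

Here $z_+=\langle\Theta(x)\rangle_g$ counts closed gaps, $z_-=\langle\Theta(-x)\rangle_c$ counts opened contacts, and $\Delta=\langle wx_-\rangle_c$. These equations hold at any distance from the jamming point.

**The third step is to order the small quantities as $(\epsilon,\gamma)\to0$.** We multiply $f\ge y+qg+v$ by $\hat f$ and use Eq. (13) to find

$$qN_0/5\le\|\hat f\|\,\|y_+\|-\epsilon\langle\hat f\rangle+h_0N_0/\sqrt{2\pi}.$$

The first two terms on the right vanish in the limit, so $\limsup q\le2h_0$. Since $h_0$ is arbitrary, $q\to0$. It follows that $z_+\to0$, and Eq. (18) gives $z_-<z_+$ and $\zeta\to0$.

Put $\ell=|\epsilon|+|\gamma|+q$. An opened contact has $\lambda w+x_-=|X|$, and a closed gap has $x_+\le|X|$. Both sets have vanishing weight, while $X/\ell$ has bounded moments and is independent of $w$. The Cauchy-Schwarz inequality then shows that $\Delta=o(\ell)$ and that the right side of Eq. (20) is $o(\ell^2)$. With Eq. (19), we obtain

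$$a_2\gamma^2+(1-1/w_2)\,\epsilon^2=o(\ell^2).$$

Therefore $\epsilon$ and $\gamma$ are both $o(q)$, and $X/q\to g$. Since $z_-$ is the probability that $\lambda w<-X$, its vanishing forces $q/\lambda\to0$. Finally, $|p-c|=|\langle\Pi f\rangle|\le\sqrt{1+\rho}\;c\,q/\lambda$, so that $p\simeq c$.

**The last step is to evaluate the averages.** Equation (4) and the finiteness of the weights bound $N_c$ and $N_g$ by constant multiples of their power laws for all $s$, so dominated convergence applies. We use $M_{\nu+2}=(\nu+1)M_\nu$ and

$$\int_0^g(g-s)^2\,d(s^\nu)=\frac{2g^{\nu+2}}{(\nu+1)(\nu+2)},\qquad\int_0^gs(g-s)\,d(s^\nu)=\frac{\nu g^{\nu+2}}{(\nu+1)(\nu+2)}.$$

They give

$$z_+\simeq B'q^{1-\alpha},\qquad z_-\simeq A'(q/\lambda)^{1+\theta}, \tag{21}$$

$$\langle x_+^2\rangle_g\simeq\frac{2z_+q^2}{3-\alpha},\qquad\langle x_-^2\rangle_c\simeq\frac{2z_-q^2}{3+\theta},\qquad\lambda\Delta\simeq\frac{1+\theta}{3+\theta}\,z_-q^2. \tag{22}$$

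By Eq. (19), the left side of Eq. (20) equals $a_2\gamma^2+w_2(w_2-1)c^2-2w_2c\Delta+\Delta^2$. Both $c\Delta=\zeta\lambda\Delta$ and $\Delta^2$ are $o(z_+q^2)$. Hence

$$r^2\simeq2q^2\Big[\frac{2-\alpha}{3-\alpha}\,z_+-\frac{z_-}{3+\theta}\Big]. \tag{23}$$

The bracket lies between $Dz_+$ and $z_+$, so no cancellation occurs, and $c=O(qz_+^{1/2})$. With Eq. (21), this implies

$$\zeta=c/\lambda=O\big(z_+^{1/2+1/(1+\theta)}\big)=o(z_+),$$

where we have used $\theta<1$. Equation (18) thus reduces to $z_-\simeq z_+$: to leading order, one gap closes for each contact that opens. Equations (21) and (23) now yield

$$r^2\simeq2DB'q^{3-\alpha},\qquad\frac1\lambda\simeq\Big(\frac{B'}{A'}\Big)^{\frac1{1+\theta}}q^{-\frac{\alpha+\theta}{1+\theta}}\simeq Kr^{-\beta}. \tag{24}$$

Since $a$ has zero mean and is independent of $x-a\gamma$,

$$\langle ax_+\rangle=\gamma\int_0^1ds\,\langle a^2\,\Theta(x-sa\gamma)\rangle\simeq a_2\gamma.$$

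Therefore $\Sigma\simeq\zeta a_2\gamma\simeq a_2\gamma p/\lambda$, which is Eq. (8).

Next, Eqs. (22) and (24) and the identity $2D(3+\theta)/(1+\theta)=2-\beta$ give $\Delta\simeq Kr^{2-\beta}/(2-\beta)$. Because $\beta<1$, we have $r^{2-\beta}=(a_2\gamma^2)^{1-\beta/2}+o(p)$. Equation (19) then becomes Eq. (9), which completes the derivation.

We now apply the result to $\gamma(t)=\gamma_0\sin\omega t$ at constant pressure. Equation (6) multiplies the $j$th harmonic of $\Sigma$ by $1+ij\omega\tau$, so the asymptotic formula need not be differentiated. Inserting Eq. (8) into $G'=(\pi\gamma_0)^{-1}\int_0^{2\pi}\Sigma\,\sin\omega t\;d(\omega t)$ and using Euler's integral for the hypergeometric function, we obtain

$$G'+iG''\simeq(1+i\omega\tau)\,G_0\;{}_2F_1\Big(\frac\beta2,\frac32;2;-\frac{\gamma_0^2}{\gamma_s^2}\Big), \tag{25}$$

$$G_0=\frac{Ka_2\,p^{1-\beta}}{[w_2(w_2-1)]^{\beta/2}},\qquad\gamma_s=\Big[\frac{w_2(w_2-1)}{a_2}\Big]^{1/2}p. \tag{26}$$

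For $\gamma_0\ll\gamma_s$, this is the Kelvin-Voigt model with modulus $G_0$ and viscosity $\tau G_0$. For $\gamma_0\gg\gamma_s$, both moduli soften as $p\,\gamma_0^{-\beta}$. In that regime $\Sigma\propto\mathrm{sgn}(\gamma)|\gamma|^{1-\beta}$, and the ratio of its third harmonic to its first tends to $\beta/(4-\beta)$, independently of $A$, $B$ and $w_2$.

At constant volume with $\epsilon>0$, Eq. (9) gives $p\simeq\epsilon/w_2$ for $|\gamma|\ll\epsilon^{1/(2-\beta)}$, and Eq. (25) still applies. At larger strain, dilatancy raises the pressure as $|\gamma|^{2-\beta}$, and the material hardens with $|\Sigma|\propto|\gamma|^{3-2\beta}$. Since $e$ is continuous and nondecreasing in $\epsilon$, the limit $p\to0$ in Eq. (9) gives the shear jamming line, $\epsilon\simeq-K(a_2\gamma^2)^{1-\beta/2}/(2-\beta)$.

The table compares these exponents, evaluated with $\theta$ and $\alpha$ of Ref. [17], with published simulations.

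| Relation | Exponent $\nu$ | Value | Simulations |
|---|---|---|---|
| Onset of softening, $\gamma_s\propto\epsilon^\nu$ | $1$ | 1 | 1 [4–6] |
| Linear modulus, $G_0\propto\epsilon^\nu$ | $1-\beta$ | 0.546 | 1/2 [2] |
| Softening, $G'\propto\epsilon\,\gamma_0^{-\nu}$ | $\beta$ | 0.454 | 1/2 [4,6] |
| Hardening, $p\propto\gamma^\nu$ | $2-\beta$ | 1.546 | 1.5 [6] |
| Hardening, $\Sigma\propto\gamma^\nu$ | $3-2\beta$ | 2.092 | 2 [6] |
| Hardening, $\Sigma/p\propto\Sigma^\nu$ | $(1-\beta)/(3-2\beta)$ | 0.261 | $0.248\pm0.006$ [7] |
| Onset of hardening, $\Sigma\propto\epsilon^\nu$ | $(3-2\beta)/(2-\beta)$ | 1.353 | 4/3 [7] |

The theory reproduces the observed sequence of regimes, with exponents close to the reported ones but not equal to them. The last six rows all test the single number $\beta$. The simulations are not unanimous, since Ref. [7] describes its softening regime with the exponent $2/3$. We have not tested the prefactors.

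## Discussion and Conclusion

The softening in this model comes from an exchange of contacts. Shear opens weak contacts, and the grains move until as many gaps have closed. For $|\gamma|\gg\gamma_s$, Eqs. (8), (21) and (24) give $z_-\propto|\Sigma/p|^{(2+2\theta)/(3+\theta)}$, which is the relation proposed in Ref. [14]. The relation $\Sigma\simeq\zeta a_2\gamma$ extends the known proportionality between modulus and excess coordination [2,10]. The new ingredient is Eq. (23), which ties the exchange to the strain through the gap distribution.

The main physical limitation is the neglect of the rotation of the normals. Its size can be estimated, although this estimate is not a proof. If $q$ is read as the typical nonaffine displacement, the rotation shifts the overlaps by $O(q^2)$. Relative to the term $\Delta$ kept in Eq. (19), this is of order $q^{[\alpha(2+\theta)-1]/(1+\theta)}$. The correction is small when Wyart's stability bound $\alpha\ge1/(2+\theta)$ [16] holds strictly. It is of order one in marginal packings, which include those described by the exponents of Ref. [17].

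Rotation also causes buckling, which keeps the excess coordination of real packings at least of order $p^{1/2}$. The model lacks this effect, and we do not expect it to predict their contact number. We have not determined whether buckling moves $\beta$ to $1/2$. The factor $1+i\omega\tau$ is specific to the normal dashpot, and other drag laws give a different frequency dependence [8,9].

We have not derived the plastic loop that Ref. [3] observed at $\gamma_0=1$. In fact, Eq. (6) gives $G''=\omega\tau G'$ at every amplitude and for every matrix $C$. The opening and closing of contacts alone therefore cannot produce a loss that survives as $\omega\to0$, such as that seen in Refs. [3,12]. Flow can be appended phenomenologically, in the manner of Saramito [11], by replacing $\gamma$ in Eq. (6) with an elastic strain $\gamma_E$ that obeys

$$\dot\gamma_E=\dot\gamma-\mathrm{sgn}(S)\,\big[(|S|-S_c)_+/\eta'\big]^{5/2}. \tag{27}$$

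This leaves our equation unchanged below the yield stress $S_c$. In steady shear it gives $S=S_c+\eta'\dot\gamma^{2/5}$, the flow curve used in Ref. [3]. The constants $S_c$ and $\eta'$ and the exponent $2/5$ are inputs to this extension.

To summarize, we have obtained the constitutive relation of a mean-field packing of frictionless grains directly from the contact force. It reduces to the Kelvin-Voigt model at small amplitude and continues through softening and hardening. Its exponents, amplitudes and crossover function are fixed by the statistics of the unsheared packing at the jamming point.
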